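\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cof}{\hookrightarrow}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Cones and Sarazola's $K$-theory localization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sarazola's theorems that a cotorsion pair and a
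class of acyclic objects determine a Waldhausen category, and that this
category fits into a localization sequence in $K$-theory.

The weak equivalences are defined as the maps with an acyclic cone. Three
diagrams then yield the gluing, extension and saturation axioms together.
No lifting property is used, so the localization theorem holds without
injective objects, and the cotorsion pair need not be hereditary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic way to compare the $K$-groups of two categories $\A\subseteq\B$ is to
place them in a homotopy fibration sequence. Quillen's Localization Theorem
\cite[\S5, Thm.\ 5]{Qui73} provides one,
\[K(\A)\to K(\B)\to K(\B/\A),\]
when $\A$ is a Serre subcategory of an abelian category. C\'ardenas
\cite{Car98} and Schlichting \cite{Sch04} obtained versions for exact
categories, still with closure conditions on subobjects and quotients.

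Sarazola \cite{Sar20} found a localization theorem without these conditions,
in which the third term is the $K$-theory of $\B$ with a larger class of weak
equivalences. Our aim is to give a simpler proof of it. We establish the
following form (see Theorems \ref{localization} and \ref{universal}).

\begin{theorem}\label{main1}
Let $\A$ be a full subcategory of an exact category $\B$. Suppose that $\A$
has 2-out-of-3 for exact sequences, and that every object of $\B$ has an
admissible monomorphism to an object of $\A$. Then $\B$ carries a Waldhausen
structure $(\B,w_\A)$, whose cofibrations are the admissible monomorphisms,
for which
\[K(\A)\to K(\B)\to K(\B,w_\A)\]
is a homotopy fibration sequence. Moreover, consider the exact functors from
$\B$ to Waldhausen categories with the extension and saturation axioms which
send the objects of $\A$ to acyclic objects. The identity $\B\to(\B,w_\A)$ is
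universal among them.
\end{theorem}

In \cite[Thm.\ 3]{Sar20} it is assumed that $\B$ has enough injectives, that
all of them lie in $\A$, and that $\B$ is closed under kernels of
epimorphisms. The first two assumptions imply our embedding hypothesis, and
the third is not needed.

Sarazola obtains the Waldhausen structure from a more general result on
cotorsion pairs \cite[Thm.\ 4]{Sar20}. We prove this too, with the word
``hereditary'' removed from its hypotheses (see Theorem \ref{cotorsion}).

\begin{theorem}\label{main2}
Let $(\C,\C^\bot)$ be a complete cotorsion pair in an exact category $\E$.
Let $\Z\supseteq\C^\bot$ be a full subcategory of $\E$ such that $\Z\cap\C$
is closed in $\C$ under extensions and cokernels of admissible monomorphisms.
Then $\C$ is a Waldhausen category in which the cofibrations are the
$\C$-admissible monomorphisms, and the weak equivalences are the composites
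$qj$, where $j$ is a $\C$-admissible monomorphism with cokernel in $\Z\cap\C$
and $q$ is a $\C$-admissible epimorphism with kernel in $\C^\bot$.
\end{theorem}

The hard point in \cite{Sar20} is the Gluing Lemma. Since a weak equivalence
is defined there by a factorization, one has to factor three maps compatibly.
This takes six results adapted from Hovey \cite{Hov02}, two special cases of
gluing, and the construction of a complete cotorsion pair on the category of
spans. Extension and saturation then need separate arguments.

We avoid compatible factorizations altogether. A \emph{cone} of
$f\colon X\to Y$ is the cokernel of an admissible monomorphism
$(f,u)\colon X\to Y\oplus N$ with $N\in\A$. Whether it lies in $\A$ does not
depend on $u$, so in each diagram we may choose $u$ as we please. With
suitable choices, composites and exact sequences of maps give exact sequences
of cones, and the axioms can be read off from these. The only other
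ingredients are elementary facts on exact sequences and, for the last step,
the general fibration theorem of Waldhausen and Schlichting, which we apply
just as \cite{Sar20} does.

The devices we use have a long history. Cones formed with an injective $N$
are those of the stable categories of Heller \cite{Hel60} and Happel
\cite{Hap88}, and they underlie the $K$-theory of Frobenius pairs
\cite{Sch06}. Weak equivalences of a dual shape occur in the model structures
of Beligiannis and Reiten \cite[Ch.\ VIII]{BR07}; see also \cite{CLZ24}.
Lemma \ref{independence} is a form of Schanuel's trick, Lemma
\ref{composite} of the octahedral axiom, and Lemma \ref{horseshoe} of the
Horseshoe Lemma. Our deduction of gluing imitates the Mayer--Vietoris
argument for quasi-isomorphisms. What we add is that these arguments need
only the closure properties of $\A$, and that they suffice for both theorems.
In a different direction, Ogawa and Shah \cite{OS24} have extended Sarazola's
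construction to extriangulated categories, at the level of $K_0$.

\subsection*{Notation}

We write $(f,g)\colon X\to Y\oplus Z$ for the map with components $f$ and
$g$, and $f\oplus g$ for the direct sum of two maps. Pushouts are written
$B+_AC$, and $\cof$ marks a cofibration. Categories whose $K$-theory is taken
are essentially small.

\section{Preliminaries}

This section fixes terminology and states the standard results that we quote.

\subsection{Exact and Waldhausen categories}

Exact categories are meant in Quillen's sense; no idempotent completeness is
assumed. Admissible monomorphisms are closed under composition and pushout,
and direct sums of exact sequences are exact. We also need the following
facts \cite[Prop.\ 2.12, Lemma 3.5, Cors.\ 3.2 and 3.6]{Buh10}, which are
familiar from abelian categories.

\begin{lemma}\label{standard}
The following hold in any exact category.
\begin{enumerate}
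\item[(a)] If $i\colon A\to B$ is an admissible monomorphism and
$j\colon A\to C$ is any map, then
\[0\to A\xrightarrow{(i,-j)}B\oplus C\to B+_AC\to0\]
is exact. In particular, a map to a direct sum is an admissible monomorphism
whenever one of its components is.
\item[(b)] Composable admissible monomorphisms $i,j$ give an exact sequence
\[0\to\cok i\to\cok ji\to\cok j\to0.\]
\item[(c)] If $(a,b,c)$ is a map of short exact sequences in which $a$ and
$c$ are admissible monomorphisms, then so is $b$, and
\[0\to\cok a\to\cok b\to\cok c\to0\]
is exact.
\end{enumerate}
\end{lemma}

A full subcategory has \emph{2-out-of-3 for exact sequences} if it contains
all three terms of a short exact sequence whenever it contains two of them.

\begin{defn}[\cite{Wal85}]
A \emph{Waldhausen category} is a category with a zero object and two classes
of maps, the cofibrations and the weak equivalences. Each class contains the
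isomorphisms and is closed under composition. Every map $0\to X$ is a
cofibration, and pushouts of cofibrations exist and are cofibrations.
Finally, the \emph{Gluing Lemma} holds: if the vertical maps of a commutative
diagram
\begin{equation}\label{span}
\begin{tikzcd}
C\dar["\gamma"'] & A\lar["j"']\rar[hook,"i"]\dar["\alpha"] & B\dar["\beta"]\\
C' & A'\lar["j'"]\rar[hook,"i'"'] & B'
\end{tikzcd}
\end{equation}
are weak equivalences, then so is the induced map
$\phi\colon B+_AC\to B'+_{A'}C'$.
\end{defn}

An object $X$ is \emph{acyclic} if $0\to X$ is a weak equivalence. The
\emph{saturation axiom} says that if two of $f$, $g$, $gf$ are weak
equivalences, so is the third. The \emph{extension axiom} says that in a map
between cofibration sequences $X\cof Y\to Y/X$, the middle component is a
weak equivalence if the outer two are. A functor is \emph{exact} if it
preserves the zero object, cofibrations, pushouts along cofibrations, and
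weak equivalences.

An exact category is a Waldhausen category, with the admissible monomorphisms
as cofibrations and the isomorphisms as weak equivalences. Its $K$-theory as
such agrees with Quillen's \cite[\S1.9]{Wal85}.

We use Waldhausen's fibration theorem \cite[Thm.\ 1.6.4]{Wal85} in
Schlichting's form, which requires no cylinder functor.

\begin{thm}[{\cite[Thm.\ 11]{Sch06}}; Thm.\ A.3 in the preprint]
\label{fibration}
Let $(\D,v)$ and $(\D,w)$ be Waldhausen structures with the same cofibrations
and with $v\subseteq w$. Suppose that $w$ satisfies the extension and
saturation axioms, and that every map is a cofibration followed by a map in
$w$. If $\D^w$ denotes the full subcategory of $w$-acyclic objects, then
\[K(\D^w,v)\to K(\D,v)\to K(\D,w)\]
is a homotopy fibration sequence.
\end{thm}

\subsection{Cotorsion pairs}

A \emph{cotorsion pair} $(\C,\C^\bot)$ in an exact category $\E$ consists of
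two full subcategories, each of which is the orthogonal of the other for the
relation $\Ext^1_\E(P,I)=0$, with $P\in\C$ and $I\in\C^\bot$. It is
\emph{complete} if every $X\in\E$ fits into exact sequences
\[0\to X\to I\to P\to0\qquad\text{and}\qquad0\to I'\to P'\to X\to0\]
with $P,P'\in\C$ and $I,I'\in\C^\bot$. Since $\Ext^1_\E(-,I)$ is half exact,
$\C$ is closed under extensions. It is therefore an exact category, whose
exact sequences are those of $\E$ with all terms in $\C$.

\section{Results on cones}

\begin{defn}\label{coresolving}
A full subcategory $\A$ of an exact category $\B$ is \emph{coresolving} if
\begin{enumerate}
\item[(A1)] every object of $\B$ has an admissible monomorphism to an object
of $\A$;
\item[(A2)] for every exact sequence $0\to N\to X\to Y\to0$ with $N\in\A$,
we have $X\in\A$ if and only if $Y\in\A$.
\end{enumerate}
\end{defn}

Condition (A2) says exactly that $\A$ is closed under extensions and
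cokernels of admissible monomorphisms. As $\A$ is nonempty, it follows that
$\A$ contains $0$ and is closed under isomorphisms and finite direct sums. We
do not require closure under summands. In Sections 3 to 5, $\A$ is a
coresolving subcategory of $\B$.

\begin{defn}
Let $f\colon X\to Y$ be a map in $\B$. A \emph{cone} of $f$ is an object
\[C(f,u)=\cok\bigl((f,u)\colon X\to Y\oplus N\bigr),\]
where $N\in\A$ and $u\colon X\to N$ is any map for which $(f,u)$ is an
admissible monomorphism.
\end{defn}

By Lemma \ref{standard}(a), any admissible monomorphism $u\colon X\to N$ with
$N\in\A$ will do. Hence every map has a cone, by (A1).

\begin{lemma}\label{independence}
If one cone of $f$ lies in $\A$, then all cones of $f$ do.
\end{lemma}
\begin{proof}
Let $u\colon X\to N$ and $v\colon X\to M$ define cones of $f\colon X\to Y$.
Apply Lemma \ref{standard}(c) to
\[\begin{tikzcd}
0\rar & 0\rar\dar & X\rar[equal]\dar["{(f,u,v)}"] & X\rar\dar["{(f,u)}"] & 0\\
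0\rar & M\rar & Y\oplus N\oplus M\rar & Y\oplus N\rar & 0.
\end{tikzcd}\]
With $D=\cok(f,u,v)$, we get an exact sequence $0\to M\to D\to C(f,u)\to0$.
By (A2), $C(f,u)\in\A$ if and only if $D\in\A$. By symmetry, the same is true
of $C(f,v)$.
\end{proof}

\begin{lemma}\label{composite}
For maps $X\xrightarrow{f}Y\xrightarrow{g}Z$, there is an exact sequence
\[0\to C_f\to C_{gf}\to C_g\to0\]
whose terms are cones of $f$, $gf$ and $g$.
\end{lemma}
\begin{proof}
Choose admissible monomorphisms $u\colon X\to N$ and $v\colon Y\to M$ with
$N,M\in\A$. The admissible monomorphisms
\[X\xrightarrow{(f,u)}Y\oplus N\xrightarrow{(g,v)\oplus1}Z\oplus M\oplus N\]
have cokernels $C(f,u)$ and $C(g,v)$. Their composite is $(gf,vf,u)$, whose
cokernel is a cone of $gf$ because $M\oplus N\in\A$. Now use Lemma
\ref{standard}(b).
\end{proof}

\begin{lemma}\label{horseshoe}
For a map $(f',f,f'')$ of short exact sequences, there is an exact sequence
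\[0\to C_{f'}\to C_f\to C_{f''}\to0\]
whose terms are cones of $f'$, $f$ and $f''$.
\end{lemma}
\begin{proof}
Let the source be $0\to X'\xrightarrow{i}X\xrightarrow{p}X''\to0$ and the
target $0\to Y'\to Y\to Y''\to0$. Choose admissible monomorphisms
$u\colon X\to N$ and $v\colon X''\to M$ with $N,M\in\A$. Adding the split
sequence $0\to N\to N\oplus M\to M\to0$ to the target gives a diagram with
exact rows
\[\begin{tikzcd}
0\rar & X'\rar["i"]\dar["{(f',ui)}"] & X\rar["p"]\dar["{(f,u,vp)}"]
 & X''\rar\dar["{(f'',v)}"] & 0\\
0\rar & Y'\oplus N\rar & Y\oplus N\oplus M\rar & Y''\oplus M\rar & 0,
\end{tikzcd}\]
which commutes because $pi=0$. The outer vertical maps are admissible
monomorphisms, since $ui$ and $v$ are. Now use Lemma \ref{standard}(c).
\end{proof}

Note that $u$ is chosen on $X$ and restricted to $X'$. The usual Horseshoe
Lemma extends a map from $X'$ to $X$, and this is where it needs injectivity.

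\section{Waldhausen categories from cones}

Let $w_\A$ be the class of maps that have a cone in $\A$. By Lemma
\ref{independence}, membership in $w_\A$ can be tested on any cone.

\begin{thm}\label{waldhausen}
The category $\B$ is a Waldhausen category $(\B,w_\A)$, with the admissible
monomorphisms as cofibrations and $w_\A$ as weak equivalences.
\end{thm}
\begin{proof}
The axioms for cofibrations hold in every exact category. An isomorphism has
cone $0$, as one sees by taking $N=0$. The class $w_\A$ is closed under
composition by Lemma \ref{composite} and (A2). Similarly, Lemma
\ref{horseshoe} and (A2) give the following statement.
\begin{itemize}
\item[$(*)$] If $(f',f,f'')$ is a map of short exact sequences and
$f'\in w_\A$, then $f\in w_\A$ if and only if $f''\in w_\A$.
\end{itemize}
For the Gluing Lemma, take a diagram \eqref{span} with
$\alpha,\beta,\gamma\in w_\A$. Applying $(*)$ to the map
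$(\beta,\beta\oplus\gamma,\gamma)$ of split sequences shows that
$\beta\oplus\gamma\in w_\A$. The rows of
\[\begin{tikzcd}[column sep=large]
A\rar["{(i,-j)}"]\dar["\alpha"] & B\oplus C\rar\dar["\beta\oplus\gamma"]
 & B+_AC\dar["\phi"]\\
A'\rar["{(i',-j')}"] & B'\oplus C'\rar & B'+_{A'}C'
\end{tikzcd}\]
are short exact by Lemma \ref{standard}(a), so $(*)$ gives $\phi\in w_\A$.
\end{proof}

Theorem \ref{main2} is a special case.

\begin{thm}\label{cotorsion}
Under the hypotheses of Theorem \ref{main2}, the subcategory $\A=\Z\cap\C$ is
coresolving in $\B=\C$, and $w_\A$ is the class of composites $qj$ described
there.
\end{thm}
\begin{proof}
Condition (A2) is assumed. For $X\in\C$, completeness gives an exact sequence
$0\to X\xrightarrow{u}I\to P\to0$ with $I\in\C^\bot$ and $P\in\C$. Since $\C$
is closed under extensions, $I\in\C\cap\C^\bot\subseteq\A$ and $u$ is
$\C$-admissible. This proves (A1).

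Let $f\colon X\to Y$ be in $w_\A$, and take $u$ as above. Then $f$ is the
composite of $(f,u)\colon X\to Y\oplus I$ and the projection to $Y$. The
first map has cokernel in $\A$ by Lemma \ref{independence}, and the second
has kernel $I\in\C^\bot$.

Conversely, let $f=qj\colon X\to Y$ be such a composite. The kernel $J$ of
$q$ lies in $\C\cap\C^\bot\subseteq\A$, and $\Ext^1_\E(Y,J)=0$. We may
therefore identify $q$ with the projection $Y\oplus J\to Y$. Then $j=(f,v)$
for some $v\colon X\to J$, so $\cok j\in\A$ is a cone of $f$.
\end{proof}

\section{Properties of $(\B,w_\A)$}

\begin{prop}\label{properties}
The Waldhausen category $(\B,w_\A)$ has these properties.
\begin{enumerate}
\item[(a)] A cofibration is in $w_\A$ if and only if its cokernel is in $\A$.
In particular, the acyclic objects are the objects of $\A$.
\item[(b)] Every map is a cofibration followed by a weak equivalence.
\item[(c)] The extension axiom holds.
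\item[(d)] The saturation axiom holds if and only if $\A$ has 2-out-of-3 for
exact sequences.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The cokernel of a cofibration is one of its cones, with $N=0$.

(b) Choose a cone $C(f,u)$ of $f\colon X\to Y$. Then $f=p\circ(f,u)$, where
$p\colon Y\oplus N\to Y$ is the projection. If $r\colon Y\oplus N\to N$ is
the other projection, then $(p,r)$ is the identity, so $C(p,r)=0$ and
$p\in w_\A$.

(c) This is part of $(*)$.

(d) If $\A$ has 2-out-of-3, saturation follows from Lemma \ref{composite}.
Conversely, given an exact sequence $0\to X\to Y\to Z\to0$, part (a) turns
saturation for the maps $0\to X\cof Y$ into 2-out-of-3 for $X,Y,Z$.
\end{proof}

\section{The Localization Theorem}

We now assume the hypotheses of Theorem \ref{main1}. They make $\A$
coresolving in $\B$, since 2-out-of-3 implies (A2). Thus $(\B,w_\A)$ is a
Waldhausen category by Theorem \ref{waldhausen}. In the setting of
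\cite[Thm.\ 3]{Sar20} it is the one constructed there, by Theorem
\ref{cotorsion} applied with $\E=\C=\B$ and $\Z=\A$.

\begin{thm}\label{localization}
The sequence $K(\A)\to K(\B)\to K(\B,w_\A)$ is a homotopy fibration sequence.
\end{thm}
\begin{proof}
By Proposition \ref{properties}(b)--(d), Theorem \ref{fibration} applies to
$\B$, with $v$ the isomorphisms and $w=w_\A$. By part (a), the acyclic
objects form the subcategory $\A$. A cofibration between two of them has its
cokernel in $\A$, so $(\B^{w},v)$ is the exact category $\A$ with its usual
Waldhausen structure.
\end{proof}

The identity $\B\to(\B,w_\A)$ is exact. By Proposition \ref{properties}, it
makes the objects of $\A$ acyclic, and its target satisfies extension and
saturation. The next result says that it is universal, and so completes the
proof of Theorem \ref{main1}.

\begin{thm}\label{universal}
Let $\D$ be a Waldhausen category with the extension and saturation axioms,
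and let $F\colon\B\to\D$ be an exact functor such that $FN$ is acyclic for
all $N\in\A$. Then $F$ factors uniquely as the identity $\B\to(\B,w_\A)$
followed by an exact functor.
\end{thm}
\begin{proof}
The second functor can only be $F$, so we must show that $F$ sends $w_\A$ to
weak equivalences. Let $j\colon X\cof W$ have cokernel $Q\in\A$. The
extension axiom, applied to the map of cofibration sequences
\[\begin{tikzcd}
FX\rar[equal]\dar[equal] & FX\rar\dar["Fj"] & 0\dar\\
FX\rar[hook,"Fj"] & FW\rar & FQ,
\end{tikzcd}\]
shows that $Fj$ is a weak equivalence.

Now let $f\colon X\to Y$ have a cone $C(f,u)\in\A$, and write
$f=p\circ(f,u)$ with $p\colon Y\oplus N\to Y$ the projection. Both $(f,u)$
and the inclusion $s\colon Y\to Y\oplus N$ are cofibrations with cokernel in
$\A$, so $F$ sends both to weak equivalences. Since $Fp\circ Fs=1$,
saturation shows that $Fp$ is a weak equivalence. Hence so is $Ff$.
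\end{proof}

\begin{rmk}
The hypotheses of Theorem \ref{main1} are exactly those under which Theorem
\ref{fibration} applies to an exact category with $v$ the isomorphisms.
Indeed, let $w$ be as in that theorem, and put $\A=\B^w$. By gluing and
extension, a cofibration is in $w$ if and only if its cokernel is in $\A$.
Saturation then gives 2-out-of-3 for $\A$, and factoring $X\to0$ gives (A1).
As in the last proof, the projections $Y\oplus N\to Y$ with $N\in\A$ are in
$w$. So $f\in w$ if and only if $(f,u)\in w$, that is, if and only if
$C(f,u)\in\A$. Thus $w=w_\A$.
\end{rmk}

\section{Examples}

We end with two cases in which enough injectives need not be available.

\begin{ex}[Chain complexes]
Let $\B$ be the category of bounded complexes in an abelian category, and
$\A$ the subcategory of exact complexes, which has 2-out-of-3. The inclusion
$u$ of a complex $X$ into the mapping cone of $1_X$ gives (A1). For this $u$,
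the object $C(f,u)$ is isomorphic to the usual mapping cone of
$f\colon X\to Y$. Hence $w_\A$ is the class of quasi-isomorphisms.
\end{ex}

\begin{ex}[Finite abelian groups]
The category $\B$ of finite abelian groups has no nonzero injective object.
The groups of square order form a subcategory $\A$ with 2-out-of-3, and (A1)
holds because $X$ embeds in $X\oplus X$. A cone of $f\colon X\to Y$ has order
$|Y|\,|N|/|X|$, so $f\in w_\A$ if and only if $|X|\,|Y|$ is a square. Theorem
\ref{main1} applies here, although $\A$ is not closed under summands.
\end{ex}

\begin{thebibliography}{CLZ24}

\bibitem[BR07]{BR07} A. Beligiannis and I. Reiten, \emph{Homological and
homotopical aspects of torsion theories}, Mem. Amer. Math. Soc. \textbf{188}
(2007), no.~883.

\bibitem[B\"uh10]{Buh10} T. B\"uhler, \emph{Exact categories}, Expo. Math.
\textbf{28} (2010), 1--69.

\bibitem[C\'ar98]{Car98} M. C\'ardenas-Escudero, \emph{Localization for exact
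categories}, Ph.D. thesis, SUNY Binghamton, 1998.

\bibitem[CLZ24]{CLZ24} J. Cui, X.-S. Lu and P. Zhang, \emph{Model structure
from one hereditary complete cotorsion pair}, arXiv:2401.08078.

\bibitem[Hap88]{Hap88} D. Happel, \emph{Triangulated categories in the
representation theory of finite dimensional algebras}, London Math. Soc.
Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem[Hel60]{Hel60} A. Heller, \emph{The loop-space functor in homological
algebra}, Trans. Amer. Math. Soc. \textbf{96} (1960), 382--394.

\bibitem[Hov02]{Hov02} M. Hovey, \emph{Cotorsion pairs, model category
structures, and representation theory}, Math. Z. \textbf{241} (2002),
553--592.

\bibitem[OS24]{OS24} Y. Ogawa and A. Shah, \emph{Weak Waldhausen categories
and a localization theorem}, arXiv:2406.18091.

\bibitem[Qui73]{Qui73} D. Quillen, \emph{Higher algebraic $K$-theory I},
Lecture Notes in Math. 341, Springer, 1973, 85--147.

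\bibitem[Sar20]{Sar20} M. Sarazola, \emph{Cotorsion pairs and a $K$-theory
localization theorem}, J. Pure Appl. Algebra \textbf{224} (2020), 106399;
arXiv:1911.00613.

\bibitem[Sch04]{Sch04} M. Schlichting, \emph{Delooping the $K$-theory of
exact categories}, Topology \textbf{43} (2004), 1089--1103.

\bibitem[Sch06]{Sch06} M. Schlichting, \emph{Negative $K$-theory of derived
categories}, Math. Z. \textbf{253} (2006), 97--134.

\bibitem[Wal85]{Wal85} F. Waldhausen, \emph{Algebraic $K$-theory of spaces},
Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
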